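\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\Hs}{H^{\mathrm{sing}}}
\newcommand{\Had}{\mathrm{Had}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\nord}[1]{\mathopen{:}#1\mathclose{:}}

\title{The Virasoro algebra of 2d pAQFT from a local point of view}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

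\begin{abstract}
We give a short proof of the theorem of Crawford, Rejzner and Vicedo that the covariantly ordered stress-energy modes of the massless scalar field on the Einstein cylinder satisfy the Virasoro relations with central term $\hbar^2n^3/12$, and differ from the vacuum-ordered modes by $-\hbar\,\delta_{n,0}/24$. The commutator is found locally, for all Hadamard distributions at once, without mode sums or the propagator of the cylinder. The square of the singular part of the chiral two-point function is a multiple of its second derivative, and this reduces the Virasoro relations to the Heisenberg relations. We also give short proofs of the accompanying results on conformal covariance. A single formula yields both the shift $-1/24$ and the Schwarzian transformation law.
\end{abstract}

\tableofcontents

\section{Introduction}

Conformal field theory in two dimensions is a standard testing ground for rigorous approaches to quantum fields, and its first nontrivial calculation is the construction of the Virasoro algebra from a free boson. This is usually carried out on a Fock space \cite{KR} or in a vertex algebra \cite{Kac}, so that a vacuum is present from the start. Perturbative algebraic quantum field theory (pAQFT) \cite{Rej} instead constructs observables without preferring any state, and orders composite fields by a rule which uses only the local geometry \cite{HW,BFV}. Pinamonti \cite{Pin} extended this notion of local covariance to conformal embeddings.

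Crawford, Rejzner and Vicedo \cite{CRV} brought the two subjects together. Their main result, stated as Theorem~\ref{thm:main} below, is that covariant ordering on the Einstein cylinder produces the Virasoro relations with central term $\hbar^2n^3/12$, and that the constant usually obtained from $\zeta(-1)$ is the difference between this ordering and that of the vacuum. Their proof goes through the vacuum. It constructs the propagator by the method of images, introduces auxiliary chiral algebras, and expands the star product in modes. It then squares a Fourier series, which takes a convergence proof in the H\"ormander topology, resums the result, and finally changes the ordering.

We take the covariant ordering first. The proof then rests on two elementary facts.
\begin{itemize}
\item The singular part $w_0$ of the chiral two-point function satisfies $w_0^2=-w_0''/24\pi$. The central term of the Virasoro algebra is therefore a second derivative of that of the Heisenberg algebra. The smooth part of the two-point function need not be known, since it contributes exactly the ordering correction.
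\item The Schwarzian of a function $\mu$ can be read off from its divided difference. For $\mu(u)=e^{iu}$ this gives the shift $-1/24$, and for real $\mu$ it gives the transformation law of the stress-energy tensor.
\end{itemize}

The ingredients have a long history. The closest earlier method is Wick's theorem followed by the operator product expansion \cite{Kac}; see \cite{BdBM} for the passage to Lorentzian commutators and \cite{CRV2} for products of chiral fields in pAQFT. Our equation \eqref{eq:wick} is Wick's theorem, and \eqref{eq:jump} is a form of the L\"uscher--Mack commutator, reviewed in \cite[\S2]{FH}. The divided-difference formula is classical in function theory \cite{BS,HS}. The symmetry argument in Lemma~\ref{lem:local} is standard in the microlocal theory of Hadamard states initiated in \cite{Rad}. For algebraic accounts of the link between $\zeta(-1)$ and the monomial $n^3$, see \cite{Blo,Lep}. What we contribute is the arrangement of these ideas into a direct proof of the state-independent theorem.

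The main theorem is proved in Section~\ref{sec:cyl}. Section~\ref{sec:conf} proves the other two results announced in \cite{CRV}, namely the criterion for conformal covariance and the Schwarzian law. We use the definitions of that paper but none of its results.

\section{Mathematical Preliminaries}

This section fixes conventions, which follow \cite{CRV}, and states the two general theorems on which we rely. One concerns Green operators and the other products of distributions.

\subsection{The Classical Theory}

Spacetimes are oriented, time-oriented and globally hyperbolic. We write $\mathfrak{E}(\M)$ for the smooth real functions on $\M$, $\mathfrak{D}(\M)$ for those of compact support, and $\overline V_\pm\subset T^*\M$ for the closed future and past cones. A smooth functional $\F$ on $\mathfrak{E}(\M)$ is \emph{microcausal} if the wavefront set of each derivative $\F^{(k)}[\phi]$ avoids $\overline V_+^k\cup\overline V_-^k$.

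Retarded and advanced Green operators for a symmetric differential operator $P$ are linear maps $E^{R/A}:\mathfrak{D}(\M)\to\mathfrak{E}(\M)$ such that
\[
PE^{R/A}f=E^{R/A}Pf=f,\qquad \operatorname{supp}E^{R/A}f\subseteq J^\pm(\operatorname{supp}f).
\]
They exist if $P$ is normally hyperbolic, and they are unique whenever both exist \cite{BGP,Bar}. We identify $E=E^R-E^A$ with its kernel. The Peierls bracket is $\{\F_1,\F_2\}=\langle E,\F_1^{(1)}\otimes\F_2^{(1)}\rangle$.

If $O\subseteq\M$ is open and causally convex, then $J^\pm_\M(C)\cap O=J^\pm_O(C)$ for $C\subseteq O$. The Green operators of $\M$ therefore restrict to those of $O$.

\subsection{Quantisation}

A \emph{Hadamard distribution} is a positive semi-definite bisolution $W=H+\frac i2E$, with $H$ real and symmetric, such that
\begin{equation}\label{eq:had}
\WF(W)=\WF(E)\cap(\overline V_+\times\overline V_-).
\end{equation}
Our Fourier convention places the frequency of $e^{-ikt}$, $k>0$, in $\overline V_+$. Let $\Had(\M)$ be the set of such $H$, and put
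\begin{equation}\label{eq:star}
\F_1\star_H\F_2=\sum_{k\ge0}\frac{\hbar^k}{k!}\big\langle W^{\otimes k},\F_1^{(k)}\otimes\F_2^{(k)}\big\rangle,
\qquad
\alpha_K=\exp\Big(\frac\hbar2\Big\langle K,\frac{\delta^2}{\delta\phi^2}\Big\rangle\Big).
\end{equation}
The algebra $\mathfrak{A}(\M)$ consists of families $(\F_H)_{H\in\Had(\M)}$ of formal power series of microcausal functionals satisfying $\F_{H'}=\alpha_{H'-H}\F_H$. They are multiplied componentwise using $\star_H$.\footnote{For these operations to close, the class of functionals must be restricted, for instance to polynomial or equicausal ones \cite{HRV}. All identities below hold at each configuration $\phi$, so this choice does not affect them.}

Products of distributions are taken in the sense of \cite[Theorem 8.2.10]{Hor}. If no covector in $\WF(a)$ has its negative in $\WF(b)$, then $ab$ exists as the restriction of $a\otimes b$ to the diagonal. Each covector in $\WF(ab)$ is a sum $\xi+\eta$, with $\xi$ in $\WF(a)$ or zero and $\eta$ in $\WF(b)$ or zero. This product is local and bilinear, and it is the usual one if a factor is smooth.

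\subsection{Normal Ordering}

We only need to order quadratic functionals $\F$ whose second derivative is supported on the diagonal. Let $K$ be a symmetric kernel such that $H-K$ is sufficiently differentiable near the diagonal. \emph{Ordering with respect to $K$} is defined by
\begin{equation}\label{eq:order}
(\nord{\F}_K)_H=\alpha_{H-K}\F=\F+\frac\hbar2\big\langle H-K,\F^{(2)}\big\rangle .
\end{equation}
The \emph{covariant ordering}, written $\nord{\F}$, takes $K$ to be the symmetrised Hadamard parametrix $\Hs$, truncated at a sufficiently high order \cite{HW}. For the massless field on a flat two-dimensional spacetime, in null coordinates $u=t-x$ and $v=t+x$, this is
\begin{equation}\label{eq:sing}
\Hs=-\frac1{4\pi}\log\left|\frac{(u_1-u_2)(v_1-v_2)}{\lambda^2}\right|,
\end{equation}
where $\lambda$ is a fixed length.

\section{The Massless Field on the Einstein Cylinder}\label{sec:cyl}

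In this section $P=-4\partial_u\partial_v$. We first establish the two facts announced in the introduction. We then describe the two-point function on the cylinder near the diagonal and read off the commutators.

\subsection{Two Identities in Minkowski Space}

On Minkowski space $E^{R/A}=-\frac12\theta(\pm(u_1-u_2))\,\theta(\pm(v_1-v_2))$, and so $E=-\frac14[\sgn(u_1-u_2)+\sgn(v_1-v_2)]$. Hence
\[
W_0:=\Hs+\tfrac i2E=\gamma(u_1-u_2)+\gamma(v_1-v_2),
\qquad
\gamma(s)=-\frac1{4\pi}\Big(\log\Big|\frac s\lambda\Big|+\frac{i\pi}2\sgn s\Big).
\]
Up to an additive constant, $\gamma(s)$ is $-\frac1{4\pi}\log(s-i0)$. Thus $\partial_{u_1}\partial_{u_2}W_0=w_0(u_1-u_2)$, where
\[
w_0(s)=-\gamma''(s)=-\frac1{4\pi(s-i0)^2}=\frac1{4\pi}\int_0^\infty ke^{-iks}\,dk .
\]
The wavefront set of $w_0$, and hence that of $\gamma$, contains only positive frequencies. In particular $\WF(W_0)\subseteq\overline V_+\times\overline V_-$. Since $\gamma(s)-\gamma(-s)=-\frac i4\sgn s$, we also have
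\begin{equation}\label{eq:ccr}
w_0(s)-w_0(-s)=\tfrac i2\delta'(s).
\end{equation}

\begin{lemma}\label{lem:square}
$w_0^2=-\dfrac1{24\pi}\,w_0''$.
\end{lemma}

\begin{proof}
Both sides equal $1/(16\pi^2s^4)$ for $s\ne0$, so the Fourier transform of their difference is a polynomial. Neither side has negative frequencies in its wavefront set. The polynomial therefore decays along a half-line, and must vanish.
\end{proof}

For a smooth function $\mu:\mathbb{R}\to\mathbb{C}$ with nowhere vanishing derivative, write
\[
q_\mu(u_1,u_2)=\frac{\mu(u_1)-\mu(u_2)}{u_1-u_2},
\qquad
S(\mu)=\frac{\mu'''}{\mu'}-\frac32\Big(\frac{\mu''}{\mu'}\Big)^2 .
\]

\begin{lemma}\label{lem:schwarz}
The function $\log|q_\mu|$ is smooth near the diagonal, and on the diagonal $\partial_{u_1}\partial_{u_2}\log|q_\mu|=\frac16\operatorname{Re}S(\mu)$.
\end{lemma}

\begin{proof}
We have $q_\mu=\int_0^1\mu'(\tau u_1+(1-\tau)u_2)\,d\tau$. On the diagonal this gives $q_\mu=\mu'\ne0$, $\partial_{u_j}q_\mu=\mu''/2$ and $\partial_{u_1}\partial_{u_2}q_\mu=\mu'''/6$. The mixed derivative of a local branch of $\log q_\mu$ is therefore $\mu'''/(6\mu')-(\mu''/2\mu')^2=S(\mu)/6$. Now take real parts.
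\end{proof}

\subsection{The Heisenberg Relations}

The Einstein cylinder $\M_\cyl$ is the quotient of Minkowski space by $(u,v)\sim(u+2\pi,v-2\pi)$. With the zero mode omitted, as in \cite{CRV}, its vacuum has symmetric kernel
\[
H_\cyl=\sum_{k\ge1}\frac{\cos k(u_1-u_2)+\cos k(v_1-v_2)}{4\pi k}
=-\frac1{4\pi}\log\big|(e^{iu_1}-e^{iu_2})(e^{iv_1}-e^{iv_2})\big| .
\]
Near the diagonal, therefore,
\begin{equation}\label{eq:cyl}
H_\cyl-\Hs=-\frac1{4\pi}\log\big|\lambda^2q_\mu(u_1,u_2)\,q_\mu(v_1,v_2)\big|,
\qquad \mu(u)=e^{iu}.
\end{equation}
For the rest of this section, $H$ is any element of $\Had(\M_\cyl)\cup\{H_\cyl\}$, and $W=H+\frac i2E$. Positivity will play no role.

\begin{lemma}\label{lem:local}
The difference $H-\Hs$ is smooth near the diagonal. The kernel $w=\partial_{u_1}\partial_{u_2}W$ depends only on $(u_1,u_2)\in S^1\times S^1$. It is smooth and symmetric for $u_1\ne u_2$, and near $u_1=u_2$ it has the form
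\[
w=w_0(u_1-u_2)+r(u_1,u_2),\qquad r=\partial_{u_1}\partial_{u_2}(H-\Hs),
\]
with $r$ smooth and symmetric.
\end{lemma}

\begin{proof}
A small diamond is causally convex both in the cylinder and in Minkowski space, so the two kernels $E$ agree there. Hence $W-W_0=H-\Hs$ on the diamond. For $H=H_\cyl$ this is smooth by \eqref{eq:cyl}. Otherwise its wavefront set lies in $\overline V_+\times\overline V_-$, and by symmetry also in $\overline V_-\times\overline V_+$, so it is empty.

The wave equation gives $\partial_{v_1}w=\partial_{v_2}w=0$, so $w$ depends only on $(u_1,u_2)$. If $u_1\ne u_2$ in $S^1$, we may examine $w$ near the two corresponding points of the circle $t=0$. These are spacelike separated, so $E=0$ there. Thus $W=H$ is symmetric there, and it is smooth by \eqref{eq:had} or by the formula for $H_\cyl$.
\end{proof}

For a configuration $\phi$, not necessarily a solution, put $\psi(u)=(\partial_u\phi)(u,-u)$. The observables of \cite{CRV} are
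\[
\A_n[\phi]=\frac1{\sqrt\pi}\int_0^{2\pi}e^{inu}\psi(u)\,du,
\qquad
\B_n[\phi]=\int_0^{2\pi}e^{inu}\psi(u)^2\,du,
\qquad n\in\mathbb{Z}.
\]
Their commutators will be expressed through the single kernel
\[
G=\psi\otimes\psi+\hbar w .
\]

Near the diagonal we use the coordinates $y=\frac12(u_1+u_2)$ and $s=u_1-u_2$, in which the transpose $G^t$ is obtained by reversing $s$. The test function $e_{n,m}=e^{inu_1+imu_2}$ equals $e^{i(n+m)y}e^{i(n-m)s/2}$, so for smooth periodic $a$
\begin{equation}\label{eq:pair}
\big\langle a(y)\,\delta^{(j)}(s),e_{n,m}\big\rangle
=\Big(\frac{n-m}{2i}\Big)^{j}\int_0^{2\pi}e^{i(n+m)y}a(y)\,dy .
\end{equation}

\begin{prop}
$[\A_n,\A_m]_{\star_H}=\hbar n\,\delta_{n+m,0}$.
\end{prop}

\begin{proof}
By \eqref{eq:star}, $\A_n\star_H\A_m=\frac1\pi\langle G,e_{n,m}\rangle$. By Lemma~\ref{lem:local} and \eqref{eq:ccr}, $G-G^t=\frac{i\hbar}2\delta'(s)$. Now apply \eqref{eq:pair}.
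\end{proof}

\subsection{The Virasoro Relations}

Let $L_n=\nord{\B_n}$ be the covariantly ordered modes, and $L_n^\vac=\nord{\B_n}_{H_\cyl}$ the vacuum-ordered ones.

\begin{theorem}[Crawford--Rejzner--Vicedo]\label{thm:main}
For all $n,m\in\mathbb{Z}$, the following identities hold off shell, in every component $H$:
\begin{align}
[L_n,L_m]&=\hbar(n-m)L_{n+m}+\frac{\hbar^2}{12}\,n^3\,\delta_{n+m,0},\label{eq:vir}\\
L_n&=L_n^\vac-\frac\hbar{24}\,\delta_{n,0},\label{eq:shift}\\
[L_n^\vac,L_m^\vac]&=\hbar(n-m)L_{n+m}^\vac+\frac{\hbar^2}{12}\,(n^3-n)\,\delta_{n+m,0}.\label{eq:virvac}
\end{align}
\end{theorem}

\begin{proof}
Near the diagonal $G=\hbar w_0(s)+R$, where $R=\psi\otimes\psi+\hbar r$ is smooth and even in $s$. Let $\Theta(y)$ be the value of $R$ at $s=0$. The definition \eqref{eq:order} says that
\begin{equation}\label{eq:theta}
(L_n)_H=\int_0^{2\pi}e^{iny}\,\Theta(y)\,dy .
\end{equation}

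The series \eqref{eq:star} for $\B_n\star_H\B_m$ has three terms:
\begin{equation}\label{eq:wick}
\begin{split}
\B_n\star_H\B_m
&=\big\langle\psi^2\otimes\psi^2+4\hbar\,(\psi\otimes\psi)\,w+2\hbar^2w^2,\;e_{n,m}\big\rangle\\
&=2\langle G^2,e_{n,m}\rangle-\B_n\B_m .
\end{split}
\end{equation}
The square exists by Lemma~\ref{lem:local}, because $w_0^2$ does. Since $(L_n)_H-\B_n$ is a constant functional, the commutator we want is the pairing of $2(G^2-(G^t)^2)$ with $e_{n,m}$.

This kernel vanishes off the diagonal, where $G$ is symmetric. Near the diagonal, Lemma~\ref{lem:square} gives
\[
G^2=-\frac{\hbar^2}{24\pi}\,w_0''+2\hbar R\,w_0+R^2 .
\]
Only the first power of $w_0$ occurs, so \eqref{eq:ccr} determines the odd part. Moreover $R\,\delta'(s)=\Theta(y)\,\delta'(s)$, since $R$ is even in $s$. Hence
\begin{equation}\label{eq:jump}
2\big(G^2-(G^t)^2\big)=2i\hbar\,\Theta(y)\,\delta'(s)-\frac{i\hbar^2}{24\pi}\,\delta'''(s).
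\end{equation}
By \eqref{eq:pair} and \eqref{eq:theta}, the two terms contribute $\hbar(n-m)(L_{n+m})_H$ and $\frac{\hbar^2}{12}\big(\frac{n-m}2\big)^3\delta_{n+m,0}$. This proves \eqref{eq:vir}.

Next, $S(e^{iu})=\frac12$. By \eqref{eq:cyl} and Lemma~\ref{lem:schwarz}, $\partial_{u_1}\partial_{u_2}(H_\cyl-\Hs)$ equals $-1/48\pi$ on the diagonal. Thus
\[
L_n-L_n^\vac=\frac\hbar2\big\langle H_\cyl-\Hs,\B_n^{(2)}\big\rangle=-\frac\hbar{48\pi}\int_0^{2\pi}e^{inu}\,du ,
\]
which is \eqref{eq:shift}. Substituting it into \eqref{eq:vir} gives \eqref{eq:virvac}.
\end{proof}

The coefficient of $\hbar$ in \eqref{eq:vir} is the classical Witt relation $\{\B_n,\B_m\}=-i(n-m)\B_{n+m}$. Exchanging $u$ and $v$ gives the algebras of the opposite chirality.

\begin{remark}
As observed in \cite{CRV}, the functionals $\A_n$ and $\B_n$ are not microcausal, although the products above exist. Microcausal generators can be obtained by smearing in time; compare the embedding of chiral algebras in \cite{CRV2}. Choose $\rho\in\mathfrak{D}(\mathbb{R})$ with integral $1$, and replace $\psi$ by
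\[
\psi(u)=\int\rho(t)\,(\partial_u\phi)(u,2t-u)\,dt .
\]
This changes nothing on solutions. The first derivatives of $\A_n$ and $\B_n$ are now smooth, and $\WF(\B_n^{(2)})$ contains only covectors $(k\,du_1,-k\,du_2)$, so both functionals are microcausal. Since $w$ depends only on $(u_1,u_2)$, each contraction is given by the same formula as before. Hence \eqref{eq:theta} defines elements of $\mathfrak{A}(\M_\cyl)$ itself, and the same proof shows that they satisfy \eqref{eq:vir}.
\end{remark}

\subsection{The Appearance of $\zeta(-1)$}

To connect the shift with the zeta function, consider the even meromorphic function
\[
\vartheta(\tau)=\frac{e^\tau}{(e^\tau-1)^2}=\frac1{\tau^2}+c+O(\tau^2),
\]
which equals $\sum_{k\ge1}ke^{-k\tau}$ for $\tau>0$. For $H=H_\cyl$, differentiating \eqref{eq:cyl} gives $4\pi r=\vartheta(is)-(is)^{-2}$. Therefore $L_0-L_0^\vac=\hbar c/2$.

On the other hand, $\int_0^\infty\tau^{z-1}\vartheta(\tau)\,d\tau=\Gamma(z)\zeta(z-1)$ for $\operatorname{Re}z>2$. Splitting the integral at $\tau=1$ shows that it is $1/(z-2)+c/z$ plus a function holomorphic for $\operatorname{Re}z>-2$. Comparing residues at $z=0$ gives $c=\zeta(-1)$. The change of ordering thus produces exactly the term $\frac\hbar2\zeta(-1)$ of zeta regularisation.

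\section{Conformal Covariance}\label{sec:conf}

We now turn to maps between spacetimes. Covariance of the theory, in any dimension $d$, follows by transporting the Green operators. The transformation law of the stress-energy tensor is then a second application of Lemma~\ref{lem:schwarz}.

\subsection{Covariance of the Classical and Quantum Theories}

An embedding $\chi:\M\to\N$ of $d$-dimensional spacetimes is \emph{conformally admissible} if it preserves both orientations, has causally convex image,\footnote{Causal convexity is the usual requirement \cite{BFV}, and is used implicitly in \cite{CRV} when the supports of propagators are compared. It cannot be dropped. The strip $|t-x/2|<1$ embeds isometrically in the cylinder, and the spacelike separated points $(t,x)=(0,0)$ and $(\pi,2\pi)$ then become timelike separated.} and satisfies $\chi^*g_\N=\Omega^2g_\M$ with $\Omega>0$. Fix a weight $\Delta\in\mathbb{R}$ and put
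\[
U\phi=\Omega^\Delta\chi^*\phi,\qquad U^tf=\chi_*(\Omega^{\Delta-d}f),
\]
where $\chi_*$ extends by zero. These maps are transposes of one another with respect to the metric volume forms. For a kernel $K$ on $\N$, write $K^U=(U\otimes U)K$.

\begin{definition}[Conformal Lagrangian]
A natural Lagrangian, with Euler--Lagrange derivative $S'_\M$ on each spacetime $\M$, is \emph{conformal of weight $\Delta$} if, for every such $\chi$,
\begin{equation}\label{eq:conf}
\langle S'_\M[U\phi],Uh\rangle=\langle S'_\N[\phi],h\rangle,
\qquad \phi\in\mathfrak{E}(\N),\quad h\in\mathfrak{D}(\chi(\M)).
\end{equation}
\end{definition}

This is the condition of \cite{CRV}, with the test function on $\M$ written as $Uh$. As there, we assume that the linearisation of $S'_\M$ at each $\phi$ is a symmetric differential operator $P_\M[\phi]$ possessing Green operators, which define the Peierls bracket at $\phi$.

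\begin{theorem}\label{thm:cov}
For a conformal Lagrangian, the map $\F\mapsto\F\circ U$ preserves microcausality, pointwise products and Peierls brackets. If the Lagrangian is quadratic, with normally hyperbolic field equation, then $H\mapsto H^U$ maps $\Had(\N)$ to $\Had(\M)$, and
\[
(\mathfrak{A}\chi\,\F)_H=\F_{H^U}\circ U
\]
defines a $*$-homomorphism $\mathfrak{A}(\M)\to\mathfrak{A}(\N)$. Both assignments are functorial in $\chi$.
\end{theorem}

\begin{proof}
Differentiating \eqref{eq:conf} in $\phi$ gives $U^tP_\M[U\phi]\,U=P_\N[\phi]$ on $O=\chi(\M)$. As maps between functions on $O$ and on $\M$, both $U$ and $U^t$ are invertible, and they transport supports by the causal isomorphism $\chi:\M\to O$. Since $E_\N^{R/A}$ restrict to the Green operators of $O$, the maps $UE_\N^{R/A}U^t$ are Green operators for $P_\M[U\phi]$. By uniqueness, $E_\M=E_\N^U$.

The operation $K\mapsto K^U$ consists of restriction to an open set, a diffeomorphism, and multiplication by a positive smooth function. It therefore acts on every wavefront set by the pullback under $\chi\times\chi$, which preserves the cones. In the quadratic case it follows that $W^U=H^U+\frac i2E_\M$ inherits \eqref{eq:had} from $W$. It is a bisolution because $P_\M U=(U^t)^{-1}P_\N$ on $O$, and it is positive because $U^t$ is real. So $H^U\in\Had(\M)$.

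The chain rule gives $(\F\circ U)^{(k)}[\phi]=(U^t)^{\otimes k}\F^{(k)}[U\phi]$. Microcausality is therefore preserved, again because $\chi$ preserves the cones. Moreover, contracting these derivatives with $K$ is the same as contracting the original ones with $K^U$. Taking $K=E_\N$, $W$ and $H'-H$ in turn, we obtain
\begin{align*}
\{\F_1\circ U,\F_2\circ U\}_\N&=\{\F_1,\F_2\}_\M\circ U,\\
(\F_1\circ U)\star_H(\F_2\circ U)&=(\F_1\star_{H^U}\F_2)\circ U,\\
\alpha_{H'-H}(\F\circ U)&=(\alpha_{(H'-H)^U}\F)\circ U .
\end{align*}
Composition with $U$ clearly respects pointwise products and complex conjugation. Finally, conformal factors multiply under composition, so $U_{\chi'\circ\chi}=U_\chi U_{\chi'}$.
\end{proof}

For the massless field in two dimensions, $\langle S'[\phi],h\rangle=\int g(\nabla\phi,\nabla h)\,\mathrm{dVol}$ depends only on the conformal class of $g$. The theorem thus applies with $\Delta=0$ and $U=\chi^*$.

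\subsection{The Transformation Law of the Stress-Energy Tensor}

Equip the two-dimensional spacetime $\M$ with an oriented, future-directed null coframe $(e^\ell,e^r)$ such that $g=e^\ell\odot e^r$, and let $(e_\ell,e_r)$ be the dual frame. On Minkowski space we take $(du,dv)$. The chiral stress-energy tensor is
\[
T_\M(f)[\phi]=\frac12\int_\M f\,(e_\ell\phi)^2\,e^\ell\wedge e^r,\qquad f\in\mathfrak{D}(\M).
\]
Let $\N$ carry a coframe $(\tilde e^\ell,\tilde e^r)$ of the same kind. A conformally admissible $\chi:\M\to\N$ preserves the pair of future null directions, and cannot exchange them because it preserves orientation. Hence $\chi^*\tilde e^{\ell}=\omega_{\ell}e^{\ell}$ and $\chi^*\tilde e^{r}=\omega_{r}e^{r}$ with $\omega_\ell,\omega_r>0$. The pushforward of weight $(2,0)$ is $f^\chi=\chi_*(\omega_\ell\,\omega_r^{-1}f)$.

\begin{theorem}
Classically $T_\M(f)\circ\chi^*=T_\N(f^\chi)$, whereas
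\begin{equation}\label{eq:anomaly}
\mathfrak{A}\chi\big(\nord{T_\M(f)}\big)-\nord{T_\N(f^\chi)}
=\frac\hbar2\int_\M f\,\big[(e_\ell\otimes e_\ell)(\chi^*\Hs_\N-\Hs_\M)\big]_{\mathrm{diag}}\,e^\ell\wedge e^r .
\end{equation}
If $\M=\N$ is Minkowski space and $\chi(u,v)=(\mu(u),\nu(v))$, the right-hand side is
\[
-\frac\hbar{48\pi}\int f(u,v)\,S(\mu)(u)\,du\,dv .
\]
\end{theorem}

\begin{proof}
The classical statement follows from $e_\ell\chi^*\phi=\omega_\ell\,\chi^*(\tilde e_\ell\phi)$ by a change of variables. Given $H\in\Had(\N)$, the $H$-components of the two terms on the left of \eqref{eq:anomaly} are therefore $T_\N(f^\chi)$ plus, respectively,
\[
\frac\hbar2\big\langle\chi^*H-\Hs_\M,\,T_\M(f)^{(2)}\big\rangle
\qquad\text{and}\qquad
\frac\hbar2\big\langle\chi^*H-\chi^*\Hs_\N,\,T_\M(f)^{(2)}\big\rangle .
\]
Subtracting gives \eqref{eq:anomaly}. In Minkowski space, \eqref{eq:sing} gives
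\[
\chi^*\Hs-\Hs=-\frac1{4\pi}\log\big|q_\mu(u_1,u_2)\,q_\nu(v_1,v_2)\big|,
\]
and Lemma~\ref{lem:schwarz} completes the proof.
\end{proof}

\section{Conclusion}

The covariant Virasoro relations use nothing about the cylinder beyond causality and the local Hadamard form. They come from the antisymmetric part of $G^2$, just as the Heisenberg relations come from that of $G$. The vacuum enters only afterwards, through the number $S(e^{iu})=\frac12$.

Compared with \cite{CRV}, the argument needs no global propagator, no auxiliary chiral algebras and no separate classical calculation. The squaring of the mode sum, its convergence proof and the evaluation of the resulting sum are all replaced by Lemma~\ref{lem:square}. Compared with the Fock space and operator product arguments, it reorders no infinite sums, deforms no contours, and produces no derivative of the stress-energy tensor to be integrated by parts. Those arguments also start from the vacuum ordering, and their result must then be transferred to the covariant ordering and to other Hadamard distributions. Equation \eqref{eq:jump} gives the general statement directly.

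\appendix
\section{Sums over Images}

The method of images is proved in \cite{CRV} as an auxiliary theorem. We have not needed it, but for completeness we note that it too has a short proof.

A \emph{fundamental solution} of a differential operator $P$ is a linear map $Q:\mathfrak{D}\to\mathfrak{E}$ with $PQf=QPf=f$. For an open set $O$, let $\operatorname{supp}_OQ$ be the complement of the union of all open $V$ such that $Qh|_O=0$ for every $h\in\mathfrak{D}(V)$.

\begin{prop}
Let $p:\widetilde M\to M$ be a regular covering, and let $P,\widetilde P$ be differential operators with $p^*P=\widetilde Pp^*$. Let $\widetilde Q$ be a fundamental solution of $\widetilde P$ commuting with deck transformations. Suppose $\widetilde M$ is covered by open sets $O$ such that $p^{-1}(C)\cap\operatorname{supp}_O\widetilde Q$ is compact for every compact $C\subseteq M$. Then $\widetilde Q$ extends to $p^*\mathfrak{D}(M)$, and $p^*Q=\widetilde Qp^*$ defines a fundamental solution $Q$ of $P$.
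\end{prop}

\begin{proof}
Write $p^*f=\sum_jh_j$, where the $h_j$ are test functions with locally finite supports, all lying over one compact set. Define $\widetilde Qp^*f=\sum_j\widetilde Qh_j$.

Fix $O$ in the cover and put $Z=\operatorname{supp}_O\widetilde Q$. By a partition of unity, $\widetilde Qh|_O=0$ whenever $\operatorname{supp}h$ misses $Z$. Only finitely many $\operatorname{supp}h_j$ meet $Z$. On $O$ the sum is therefore finite, and equals $\widetilde Qh$ for any test function $h$ agreeing with $p^*f$ near $Z$. So it does not depend on the decomposition.

Deck transformations permute the decompositions of $p^*f$, so the sum is invariant and has the form $p^*Qf$. Finally, $\sum_j\widetilde Ph_j$ is a decomposition of $p^*Pf$. Summing $\widetilde P\widetilde Qh_j=h_j=\widetilde Q\widetilde Ph_j$ over $j$ gives $PQf=f=QPf$.
\end{proof}

\end{document}
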